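\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\scal{\mathrm{scal}}
\def\Vol{\mathrm{Vol}}
\def\AVR{\mathrm{AVR}}
\def\dv{\,d\mathrm{vol}}
\def\e{\varepsilon}
\def\R{\mathbb{R}}

\begin{document}

\title[Volume growth and gap theorem]{Volume growth and gap theorem for manifolds with non-negative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 53E20}
\keywords{volume growth, gap theorem, non-negative curvature, PIC1}

\begin{abstract}
Chan and Lee proved that non-negative complex sectional curvature and quadratic decay of the average curvature force Euclidean volume growth of the universal cover. We prove this under the weaker assumption that the metric has non-negative sectional curvature and is weakly PIC1. The decay is needed only along one sequence of radii, and the volume ratio is bounded below polynomially in the decay constant. Under non-negative sectional curvature alone, the statement is false in every dimension $n\geq4$, but we show that it holds when the decay constant is small. This yields the optimal gap theorem for non-negative sectional curvature in all dimensions.
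\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold $(M^n,g)$, consider the scale-invariant average
\[
k(x,r):=r^2\fint_{B_g(x,r)}\scal\dv_g .
\]
We ask when a bound on $k$ at large scales prevents a non-negatively curved manifold from collapsing at infinity. Write $\Vol_g(x,r)$ for the volume of $B_g(x,r)$. When $\Ric\geq0$, the numbers
\[
\Lambda(g):=\liminf_{r\to+\infty}k(x_0,r),\qquad \AVR(g):=\lim_{r\to+\infty}\frac{\Vol_g(x_0,r)}{\omega_nr^n}
\]
do not depend on $x_0$. The universal cover is always denoted by $(\tilde M,\tilde g)$.

The question originates in K\"ahler geometry. By work of Ni, Ni--Tam and Liu (see \cite[Theorem 1.1]{CL26}), a complete non-compact K\"ahler manifold with quasi-positive bisectional curvature has $\AVR>0$ exactly when $k$ is bounded. Moreover, by Ni's gap theorem \cite{Ni}, non-negative bisectional curvature and $\Lambda=0$ imply flatness.

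In the Riemannian setting, Petrunin \cite{Pet09} proved that $\sec\geq0$ implies $\int_{B_g(x,r)}\scal\leq C_nr^{n-2}$, so that $k$ is bounded whenever $\AVR>0$. For metrics on $\R^3$ with $\sec\geq 0$, the converse is due to Chan--Lee--Li \cite{CLL}; see also Hu \cite{Hu1}. In higher dimensions the best result so far assumes non-negative complex sectional curvature.

\begin{thm}[Chan--Lee \cite{CL26}]\label{thm:CL}
If $(M^n,g)$ is complete, $\sec^{\mathbb C}\geq0$ and $\sup_{r>0}k(x_0,r)<+\infty$, then $\tilde M$ is diffeomorphic to $\R^n$ and $\AVR(\tilde g)>0$.
\end{thm}

The three-dimensional result suggests that $\sec\geq0$ might suffice. We show that it does for small $\Lambda$, that it does not for large $\Lambda$, and that the weakly PIC1 condition restores the conclusion for every $\Lambda$. Recall that for $n\geq4$ a curvature tensor is \emph{weakly PIC1} (WPIC1) if
\begin{equation}\label{eq:PIC1}
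\Rm_{1313}+\lambda^2\Rm_{1414}+\Rm_{2323}+\lambda^2\Rm_{2424}-2\lambda\Rm_{1234}\geq0
\end{equation}
for all orthonormal four-frames and all $\lambda\in[0,1]$. Here $\Rm_{ijij}=K_{ij}$ is the sectional curvature. The condition $\sec^{\mathbb C}\geq0$ implies both $\sec\geq0$ and WPIC1. Our main result is the following.

\begin{thm}\label{thm:main}
For $n\geq4$ there is $c_n>0$ with the following property. Suppose $(M^n,g)$ is complete and
\begin{enumerate}
\item[(i)] $\sec\geq0$ and $g$ is WPIC1;
\item[(ii)] $\Lambda:=\liminf_{r\to+\infty}k(x_0,r)<+\infty$.
\end{enumerate}
Then $\tilde M$ is diffeomorphic to $\R^n$ and
\[
\AVR(\tilde g)\geq c_n(1+\Lambda)^{-(n-1)}.
\]
If the curvature operator is non-negative, then $\AVR(\tilde g)\geq c_n(1+\Lambda)^{-n/2}$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains Theorem~\ref{thm:CL}; for $n\leq3$, apply it to $M\times\R^{4-n}$. Together with Petrunin's estimate, it shows that on a simply connected manifold satisfying (i), the conditions $\AVR>0$, $\Lambda<+\infty$ and $\sup_{x,r}k(x,r)<+\infty$ are equivalent. The exponent $n/2$ is optimal for even $n$: a product of $n/2$ smoothed convex cones of angle $2\pi a$ has $\AVR=a^{n/2}$ and $\Lambda\leq C_n/a$.
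\end{rem}

\begin{rem}
Condition (i) is strictly weaker than $\sec^{\mathbb C}\geq0$. The complex sectional curvature of $\mathbb{CP}^2$ vanishes only on the planes $T^{1,0}$ and $T^{0,1}$. Pull its curvature tensor back by $\mathrm{diag}(1,2,1,2)$, and extend it by the identity on $(\Lambda^2\R^4)^\perp\subset\Lambda^2\R^n$. The two null planes are now neither real nor of the degenerate type tested in \eqref{eq:PIC1}. After subtracting a small multiple of the identity, we get a tensor that satisfies (i) strictly and violates $\sec^{\mathbb C}\geq0$. By local flexibility \cite{BH}, it occurs at a point of a compactly supported deformation, satisfying (i), of any metric with positive curvature operator.
\end{rem}

Under $\sec\geq0$ alone we prove the following two results.

\begin{thm}\label{thm:sec}
For $n\geq2$ there is $C_n$ such that every complete $(M^n,g)$ with $\sec\geq0$ satisfies
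\[
\AVR(\tilde g)\geq1-C_n\Lambda(g).
\]
In particular, if $\Lambda(g)<1/C_n$, then $\tilde M$ is diffeomorphic to $\R^n$ and has Euclidean volume growth.
\end{thm}

\begin{thm}\label{thm:example}
For every $n\geq4$ there is a complete metric on $\R^n$ with $\sec>0$ and $\sup_{r>0}k(0,r)<+\infty$ whose volume growth is of order $r^{n-1}$.
\end{thm}

Thus WPIC1 cannot be dropped from Theorem~\ref{thm:main}, and smallness cannot be dropped from the last assertion of Theorem~\ref{thm:sec}. For $n=3$, Theorem~\ref{thm:sec} is known in sharp form \cite{CLL,Hu1}. If $\AVR$ is assumed close to one, Hu \cite{Hu2} obtains the sharp first-order coefficient in all dimensions. An estimate in the opposite direction is due to Jiang--Li \cite{JL}.

As an application we obtain a gap theorem. For $\sec\geq0$, such theorems were proved under pointwise decay in \cite{GW82,ESS,Drees}. Under average decay, flatness was known for WPIC1 metrics with Euclidean volume growth \cite{CL25}, for WPIC1 metrics with $\sec\geq-1$ and a uniformly small Dini integral of $k$ \cite{DLSST}, for $n=3$ \cite{CLL}, and for $\sec^{\mathbb C}\geq0$ \cite{CL26}.

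\begin{cor}\label{cor:gap}
Suppose $(M^n,g)$ is complete and
\begin{enumerate}
\item[(i)] $\sec\geq0$;
\item[(ii)] $\liminf_{r\to+\infty}k(x_0,r)=0$ for some $x_0\in M$.
\end{enumerate}
Then $g$ is flat.
\end{cor}

Smoothed cones show that no positive bound can replace $0$ in (ii). We do not know whether $\sec\geq0$ can be removed from Theorem~\ref{thm:main}. We also do not know whether the exponent $n/2$ holds under (i) alone, or the best constant in Theorem~\ref{thm:sec}.

The proof in \cite{CL26} relies on the Harnack inequality for Ricci flow and on the Gromoll--Meyer injectivity radius estimate at positive times. Neither is available here, because the flow need not preserve $\sec\geq0$. We use minimal discs instead. On a collapsed manifold with $\sec\geq0$, short loops bound discs of small area. Under a WPIC1 flow that loses little volume, a typical short loop stays almost geodesic for a long time, while its filling area decreases at a definite rate. These two facts are incompatible.

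The area computation goes back to Hamilton \cite{Ham99} and Perelman \cite{Per}. Flowing the double of a convex set is the idea of Cabezas-Rivas and Wilking \cite{CW}, and controlling the volume by the total scalar curvature follows \cite{CL26}; see also \cite{Lott}. Theorem~\ref{thm:sec} uses no flow. We count geodesics of index zero and one, and average over the Liouville measure as Green did in \cite{Green}.

Throughout, $c$ and $C$ denote positive constants depending only on $n$.

\section{Reduction to the universal cover and filling of loops}

We begin with a standard covering argument; compare \cite[Lemma 2.2]{CL26}.

\begin{lma}\label{lma:cover}
If $(M,g)$ is complete with $\sec\geq0$, then $\Lambda(\tilde g)\leq3^n\Lambda(g)$. If $\Lambda(g)<+\infty$, then $\tilde M$ is non-compact.
\end{lma}
\begin{proof}
Let $\tilde x_0$ be a lift of $x_0$. Let $m$ be the largest number of preimages in $B_{\tilde g}(\tilde x_0,r)$ of a point of $B_g(x_0,r)$. Lifting paths of length less than $2r$ shows that each point of $B_g(x_0,r)$ has at least $m$ preimages in $B_{\tilde g}(\tilde x_0,3r)$. Hence
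\[
\int_{B_{\tilde g}(\tilde x_0,r)}\scal\leq m\int_{B_g(x_0,r)}\scal,\qquad m\Vol_g(x_0,r)\leq3^n\Vol_{\tilde g}(\tilde x_0,r),
\]
which gives the first assertion. A compact manifold with $\sec\geq0$ and $\Lambda<+\infty$ is flat, so it is not simply connected.
\end{proof}

We may therefore assume from now on that \emph{$M$ is complete, non-compact and simply connected, with $\sec\geq0$}. Write $d=d_g(x_0,\cdot)$, $B(r)=B_g(x_0,r)$ and $V(r)=\Vol_g(x_0,r)$. If the soul has dimension $j$, then Heintze--Karcher comparison gives $V(r)=O(r^{n-j})$. Thus $\AVR>0$ forces the soul to be a point and $M$ to be diffeomorphic to $\R^n$ \cite{CG}. Only the volume estimates remain to be proved.

Let $b$ be the supremum of the Busemann functions of all rays from $x_0$. By \cite{CG} and \cite[Lemma 1]{Drees}, $b$ is convex and $1$-Lipschitz, with
\begin{equation}\label{eq:b}
b(x_0)=0,\qquad b\leq d,\qquad b/d\to1\ \text{ at infinity}.
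\end{equation}

\begin{lma}\label{lma:fill}
For all sufficiently large $r$, every Lipschitz loop $\gamma\subset B(r)$ of length $l$
\begin{enumerate}
\item[(i)] contracts, with fixed base point, through loops of length at most $l+9r$;
\item[(ii)] bounds a Lipschitz disc in $B(2r)$ of area at most $5r(l+1)$.
\end{enumerate}
\end{lma}
\begin{proof}
Choose $a>0$ so that $b\geq d/2$ outside the compact convex set $Z=\{b\leq a\}$. Let $\Psi_t$ be the gradient flow of the concave function $-b$; see \cite[\S2]{Pet07}. Each $\Psi_t$ is $1$-Lipschitz. The trajectories have speed at most $1$, and $b$ decreases along them at the rate $|\nabla(-b)|^2$. By convexity, $|\nabla(-b)|\geq b/d\geq1/2$ outside $Z$.

Thus $\Psi_{4r}\circ\gamma$ is a loop in $Z$ of length at most $l$. The homotopy $\Psi_t\circ\gamma$, $0\leq t\leq4r$, has area at most $4rl$ and stays in $\{b\leq r\}\subset B(2r)$. Conjugating by the trajectory of the base point adds at most $8r$ to the lengths.

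Next cut the loop in $Z$ into at most $l+1$ arcs of length at most $1$, and join the division points to the base point by minimizing geodesics. The resulting loops lie in $Z$ and have length at most $2\,\mathrm{diam}Z+1$, so they belong to a fixed compact family. As $M$ is simply connected, they contract inside a fixed ball with uniformly bounded length and area. Contracting them one after another gives lengths at most $l+D$ and area at most $D(l+1)$, where $D$ depends only on $(M,g,x_0)$. The lemma follows for large $r$.
\end{proof}

\section{Compact approximation by doubling}

Taking $\lambda=0$ in \eqref{eq:PIC1} gives $K_{13}+K_{23}\geq0$ for every orthonormal triple. Summing such inequalities shows that a WPIC1 tensor satisfies
\begin{equation}\label{eq:alg}
0\leq2\Ric\leq\scal\cdot g,\qquad 2|\Ric|^2\leq\scal^2,\qquad|\Rm|\leq C\,\scal,
\end{equation}
and
\begin{equation}\label{eq:biric}
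\Ric_{11}+\Ric_{22}-K_{12}\geq K_{12}+K_{13}+K_{23}\geq0.
\end{equation}

Let $\mathcal C$ be either the WPIC1 cone or the cone of non-negative curvature operators, and let $I$ be the curvature tensor of the unit sphere. Both cones are preserved by Ricci flow on closed manifolds; see \cite{Brendle}. We need the following stability result.

\begin{thm}[{\cite[Theorems 1 and 2]{BCW}}]\label{thm:BCW}
Let $(N^n,h)$ be closed, with all unit balls of volume at least $v>0$, and suppose $\Rm+\e I\in\mathcal C$ for some $\e\in[0,1]$. Then the Ricci flow from $h$ exists on $[0,t_0]$ and satisfies $|\Rm|\leq L/t$ and $\Rm+L\e I\in\mathcal C$. The constants $t_0,L>0$ depend only on $n$ and $v$.
\end{thm}

We double one convex set at the scale under consideration and keep track of its total scalar curvature. That doubling along a convex boundary is compatible with PIC1 is known \cite{Sch,Chow}. We give a direct construction because we need the integral bound.

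\begin{prop}\label{prop:double}
Suppose $\Rm(g)\in\mathcal C$. For every sufficiently large $R$ there are a closed manifold $(N^n,h)$ with $\Rm(h)\in\mathcal C$ and an embedding $B(R/4)\subset N$ such that
\begin{enumerate}
\item[(i)] $\frac12g\leq h\leq2g$ on $B(R/4)$;
\item[(ii)] $\Vol_h(N)\leq3V(R)$ and $\int_N\scal\dv_h\leq C\,(1+k(x_0,R))R^{-2}V(R)$;
\item[(iii)] $\chi(N)=2$ if $M$ is contractible and $n$ is even.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $R$ so large that $b\geq0.99\,d$ outside $B(R/4)$. We will let a parameter $\e$ tend to $0$. The terms $O(\e)$ and $o(1)$ may depend on $M$ and $R$.

\smallskip\noindent\emph{Step 1: a strictly convex domain.}
By \cite{GW79}, for each $\delta>0$ there is a smooth function $b_\delta$ on $B(2R)$ with
\[
|b_\delta-b|\leq\delta,\qquad|\nabla b_\delta|\leq1+\delta,\qquad\nabla^2b_\delta\geq-\delta g.
\]
Suppose $R/4\leq d(x)\leq R$, and let $\xi$ be the terminal direction of a minimizing geodesic from $x_0$ to $x$. Almost convexity along this geodesic gives $\langle\nabla b_\delta,\xi\rangle\geq0.98$ for all $\delta\leq\delta_0$, where $\delta_0=\delta_0(R)\leq 1/100$. Put $\phi=b_{\delta_0}$ and $\nu=\nabla b_\delta/|\nabla b_\delta|$. It follows that $\partial_\nu\phi\geq1/2$ on this annulus.

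For $s\in[R/2,3R/4]$, the set $\{b_\delta\leq s\}$ is thus a smooth domain between $B(R/3)$ and $B(4R/5)$, star-shaped about $x_0$. The second fundamental form of its boundary is at least $-2\delta$. Its mean curvature satisfies $H|\nabla b_\delta|\leq\Delta b_\delta+\delta$.

Let $\zeta\geq 0$ be a cut-off function supported in $B(R)$, equal to $1$ on $B(4R/5)$, with $|\nabla\zeta|\leq C/R$. For small $\delta$, the co-area formula and integration by parts give
\[
\int_{R/2}^{3R/4}\int_{\{b_\delta=s\}}\Big(H+\frac1R\Big)\,ds\leq\int_M\zeta\Big(\Delta b_\delta+n\delta+\frac2R\Big)\leq\frac{CV(R)}R .
\]
Take $\delta=\e/8$, and choose $s$ so that $\Omega=\{b_\delta\leq s\}$ satisfies $\int_{\partial\Omega}(H+R^{-1})\leq CR^{-2}V(R)$. Since $H\geq-2n\delta$, this also bounds the area of $\partial\Omega$ independently of $\e$.

Set $g_\e=e^{2\e\phi}g$. The principal curvatures of $\partial\Omega$ for $g_\e$ are at least $e^{-\e\phi}(\e/2-2\delta)>0$. Because $\phi$ is fixed, we have on $\Omega$
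\begin{equation}\label{eq:geps}
\Rm(g_\e)+O(\e)I\in\mathcal C,\qquad\int_{\partial\Omega}H_{g_\e}\leq CR^{-2}V(R)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the double.}
Near $\partial\Omega$ write $g_\e=dr^2+\gamma_r$ with $r\leq0$. The second fundamental form $A=\frac12\partial_r\gamma_r$ satisfies $A\geq a\gamma_r$ for some $a>0$. Fix a smooth convex function $q_0$ which vanishes on $(-\infty,-2]$ and equals $1+u$ near $u=0$. For small $w>0$ and $u\leq0$, set
\[
q(u)=q_0(u/w),\qquad\psi'=1-q,\qquad\psi(u)=u\ \text{ for }u\leq-2w .
\]
Then $0\leq q\leq1$ and, by convexity, $q'\geq q/(2w)$. Replace $g_\e$ on the collar by $\hat g=du^2+\gamma_{\psi(u)}$, $u\leq0$. Since $\psi$ is even near $0$, reflection gives a smooth metric $\hat g_\e$ on the double $N_\e$ of $\Omega$.

Compare $\widehat\Rm$ at $u$ with $\Rm=\Rm(g_\e)$ at $r=\psi(u)$, identifying both unit normals with $\nu$. For tangential indices, the Gauss, Codazzi and Riccati equations give
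\begin{align*}
\widehat\Rm_{ijkl}&=\Rm_{ijkl}+(1-\psi'^2)(A_{ik}A_{jl}-A_{il}A_{jk}),\\
\widehat\Rm_{ijk\nu}&=\psi'\,\Rm_{ijk\nu},\qquad
\widehat\Rm_{i\nu j\nu}=\psi'^2\,\Rm_{i\nu j\nu}+q'A_{ij}.
\end{align*}
Hence for any bivector $\omega=\omega_T+\nu\wedge v$, with $\omega_T$ and $v$ tangential,
\[
(\widehat\Rm-\Rm)(\omega,\omega)\geq q\Big(a^2|\omega_T|^2-L'\big(|\omega_T||v|+|v|^2\big)+\frac a{2w}|v|^2\Big),
\]
where $L'$ does not depend on $w$. This is non-negative for small $w$, so $\widehat\Rm+O(\e)I\in\mathcal C$.

On the collar, $\scal(\hat g)-2q'\,\mathrm{tr}A$ is bounded independently of $w$. The integral of $\scal(\hat g)$ over the collar therefore tends to $2\int_{\partial\Omega}H_{g_\e}$ as $w\to0$. Choosing $w$ small in terms of $\e$, we obtain from \eqref{eq:geps} that $\mathrm{diam}(N_\e)\leq5R$ and
\begin{equation}\label{eq:Neps}
\Vol(N_\e)\leq2V(R)+o(1),\qquad\int_{N_\e}\scal\leq C(1+k(x_0,R))\frac{V(R)}{R^2}.
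\end{equation}
Moreover $N_\e$ contains an isometric copy of $(B(R/3),g_\e)$.

\smallskip\noindent\emph{Step 3: removing the error.}
By volume comparison, unit balls in $N_\e$ have volume bounded below independently of $\e$. Theorem~\ref{thm:BCW} gives flows $\hat g_\e(t)$ on a common interval, with $|\Rm|\leq L/t$ and $\Rm+O(\e)I\in\mathcal C$. By Chen's local estimate \cite[Theorem 3.1]{Chen}, their curvature on $B(R/4)$ is uniformly bounded for a uniform short time. So there is $t_1>0$, independent of $\e$, with $\frac23g\leq\hat g_\e(t_1)\leq\frac32g$ on $B(R/4)$.

Applying \eqref{eq:alg} to $\Rm+O(\e)I$ gives
\[
\frac d{dt}\int_{N_\e}\scal=\int_{N_\e}\big(2|\Ric|^2-\scal^2\big)\leq O(\e)\int_{N_\e}\big(\scal+O(\e)\big).
\]
Together with $\Ric\geq-O(\e)$, this shows that \eqref{eq:Neps} and the diameter bound hold at time $t_1$ up to $o(1)$. By Shi's estimates and Cheeger--Gromov compactness, $(N_\e,\hat g_\e(t_1))$ subconverges smoothly to a closed manifold $(N,h)$ with $\Rm(h)\in\mathcal C$. Identifying $N$ with $N_\e$ for one small $\e$ gives (i) and (ii).

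Finally, $b_\delta$ has no critical value in $[R/3,s]$, so the inclusion $\{b_\delta\leq R/3\}\subset\Omega$ is a homotopy equivalence. It factors through $\{b\leq2R/5\}$, which is homotopy equivalent to $M$ by \cite{CG}. If $M$ is contractible, then so is $\Omega$, and (iii) follows.
\end{proof}

\section{Long-time existence and persistence of short loops}

In this section $h(t)$ is a WPIC1 Ricci flow on a closed manifold $N^n$, $n\geq4$. We write $B_t$, $d_t$ and $\Vol_t$ for its balls, distance and volume. Since $\Ric\geq0$, the metric $h(t)$ is non-increasing in $t$.

\subsection{Lifespan and filling area}

\begin{lma}\label{lma:life}
Suppose $\int_N\scal\dv_{h(0)}\leq W$ and $TW<\Vol_0(N)$. Then the maximal flow exists on $[0,T]$, and $\Vol_0(N)-\Vol_T(N)\leq TW$.
\end{lma}
\begin{proof}
By \eqref{eq:alg}, $\int_N\scal$ is non-increasing, so $\Vol_t(N)\geq\Vol_0(N)-tW$. The diameter is also non-increasing. Up to time $T$, unit balls therefore have volume bounded below. Theorem~\ref{thm:BCW} extends the flow from any such time by a fixed amount.
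\end{proof}

\begin{lma}\label{lma:area}
Let $\sigma\subset N$ be a smooth embedded contractible loop. Let $\mathcal A(t)$ be the infimum of the $h(t)$-areas of discs bounded by $\sigma$, and let $\Theta(t)$ be the total curvature of $\sigma$ for $h(t)$. Then $\mathcal A$ is continuous, and its upper right derivative is at most $\Theta(t)-2\pi$.
\end{lma}
\begin{proof}
Continuity is clear. At a given time the infimum is attained by a branched minimal disc $\Sigma$, smooth up to the boundary \cite{Morrey,HH}. Let $e_1,e_2$ be an orthonormal tangent frame, and keep $\Sigma$ fixed as $t$ varies. By \eqref{eq:biric} and the Gauss equation,
\[
\frac d{dt}\mathrm{Area}(\Sigma)=-\int_\Sigma(\Ric_{11}+\Ric_{22})\leq-\int_\Sigma K_{12}\leq-\int_\Sigma K_\Sigma .
\]
The Gauss--Bonnet formula gives $\int_\Sigma K_\Sigma\geq2\pi-\Theta$, since branch points contribute with the favourable sign.
\end{proof}

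\subsection{Local regularity and persistence}

We use the following special case of Lai's curvature decay lemma \cite[\S3]{Lai}, combined with the shrinking balls lemma \cite[Corollary 3.3]{ST}.

\begin{lma}\label{lma:Lai}
There are $\alpha,\beta,S>0$, depending only on $n$, such that the following holds. If $\Vol_s(B_s(x,1))\geq\omega_n/4$ and $0<t-s\leq S$, then $|\Rm|\leq\alpha/(t-s)$ on $B_t(x,10)$. Moreover
\begin{equation}\label{eq:shrink}
B_t\big(y,r-\beta\sqrt{t-s}\big)\subset B_s(y,r)\quad\text{whenever }B_s(y,r)\subset B_s(x,10).
\end{equation}
\end{lma}

The next proposition is the key step. It says that if a ball of non-Euclidean volume keeps nearly all of its volume until time $T$, then some nearby short loop has filling area at least $T/2$.

\begin{prop}\label{prop:key}
There are $\eta,C_1>0$, depending only on $n$, with the following property. Suppose the flow is defined on $[0,T]$ and $B=B_0(x,\rho)$ satisfies
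\[
\Vol_0(B)=\tfrac12\omega_n\rho^n,\qquad\Vol_0(B)-\Vol_T(B)\leq\eta\rho^n,\qquad T\geq C_1\rho^2.
\]
Then there is a loop in $B_0(x,C_1\rho)$, of $h(0)$-length at most $C_1\rho$, which bounds no disc of $h(0)$-area less than $T/2$.
\end{prop}
\begin{proof}
Rescale so that $\rho=1$, and take $\eta\leq\omega_n/4$. For all $t\in[0,T]$ we have $B\subset B_t(x,1)$ and $\Vol_t(B)\geq\omega_n/4$. So Lemma~\ref{lma:Lai} applies from every initial time, and
\begin{equation}\label{eq:curv}
|\Rm|\leq\alpha/\min\{t,S\}\quad\text{on }B_t(x,10).
\end{equation}
By \cite{CGT}, there is $i_0(n)\in(0,1)$ such that, whenever $|\Rm|\leq1$ on $B_t(x,5)$, the injectivity radius on $B_t(x,2)$ is at least $i_0$. Put $r_n=(3/4)^{1/n}$. Fix $\tau(n)\in(0,\min\{S,1\})$ such that
\begin{equation}\label{eq:tau}
\beta\sqrt\tau\leq1-r_n,\qquad(2+\beta)\sqrt\tau<i_0.
\end{equation}
The constant $\eta$ is chosen small after $\tau$.

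\begin{claim}\label{claim:quiet}
Let $E(t)=\sup_{B_t(x,5)}(|\Rm|+|\nabla\Rm|)$. Then $E\leq C\eta$ on $[\tau,T-2]$, and $\int_\tau^{T-2}E\,dt\leq C\eta$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:quiet}]
Fix $t\in[\tau,T-2]$. For $s\in[t-\tau/2,t+2]$ we have $B_t(x,9)\subset B_s(x,10)$. This follows from \eqref{eq:shrink} if $s<t$, and from monotonicity of the metric if $s\geq t$. Thus \eqref{eq:curv} bounds the curvature by $C$ on $B_t(x,9)\times[t-\tau/2,t+2]$. By the volume bound, \cite{CGT} and Shi's estimates, the flow has uniformly bounded geometry on a slightly smaller cylinder.

By \eqref{eq:alg}, the non-negative function $\scal$ solves
\[
\partial_s\,\scal=\Delta\,\scal+P\,\scal,\qquad0\leq P\leq\scal\leq C .
\]
The parabolic Harnack inequality \cite{AS}, applied along a chain of charts of definite size, gives
\[
\sup_{B_t(x,8)\times[t-\tau/4,t]}\scal\leq C\inf_{B\times[t+1,t+2]}\scal\leq C\int_{t+1}^{t+2}\!\int_B\scal\dv_{h(s)}\,ds .
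\]
Now use $|\Rm|\leq C\,\scal$ and Shi's local estimate \cite[Theorem 13.1]{Ham95}, which is linear in the curvature bound when that bound is at most $C$. We get
\[
E(t)\leq C\int_{t+1}^{t+2}\!\int_B\scal\dv_{h(s)}\,ds .
\]
Both assertions follow, because $\int_0^T\!\int_B\scal=\Vol_0(B)-\Vol_T(B)\leq\eta$.
\end{proof}

\begin{claim}\label{claim:loop}
There is a smooth embedded loop $\sigma\subset B_\tau(x,2)$, of $h(\tau)$-length less than $3$, with $\Theta(t)\leq4$ for all $t\in[\tau,T-2]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:loop}]
By \eqref{eq:shrink} and \eqref{eq:tau}, $B_\tau(x,r_n)\subset B$. Hence this ball has $h(\tau)$-volume at most $\frac12\omega_n=\frac23\omega_nr_n^n$. On the other hand $|\Rm|\leq C\eta$ on $B_\tau(x,5)$. For small $\eta$, G\"unther's inequality therefore shows that the injectivity radius of $h(\tau)$ at $x$ is less than $1$. There are no conjugate points within this distance. By Klingenberg's lemma, there is a simple geodesic loop at $x$ of length less than $2$.

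Its only corner has exterior angle less than $\pi$. Rounding the corner gives $\sigma$ with $\Theta(\tau)\leq\pi+1/10$. The fixed set $B_\tau(x,2)$ lies in $B_t(x,2)$ for all $t\geq\tau$. On it, the time derivatives of the metric and of the Levi-Civita connection are bounded by $CE(t)$. By Claim~\ref{claim:quiet}, both change by at most $C\eta$ over the whole interval $[\tau,T-2]$. Hence $\Theta(t)\leq\pi+1/10+C\eta\leq4$.
\end{proof}

Set $\mathcal A=+\infty$ if $\sigma$ is not contractible. Since $2\pi-4>2$, Lemma~\ref{lma:area} gives in either case, for $T\geq6$,
\begin{equation}\label{eq:Abig}
\mathcal A(\tau)\geq2(T-2-\tau)\geq T .
\end{equation}

It remains to return to time $0$. By \eqref{eq:shrink}, $\sigma\subset B_0(x,3)$. Cut $\sigma$ into at most $1+3/\sqrt\tau$ arcs of $h(\tau)$-length at most $\sqrt\tau$. Replace each arc by a minimizing $h(0)$-geodesic with the same endpoints. By \eqref{eq:shrink}, each new segment has $h(0)$-length at most $(1+\beta)\sqrt\tau$. The resulting loop $\gamma$ therefore has $h(0)$-length at most $C$ and lies in $B_0(x,C)$.

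Each arc and its replacement form a loop of $h(\tau)$-length less than $i_0$. Such a loop lies in a normal ball and bounds a disc of $h(\tau)$-area at most $C$. By \eqref{eq:Abig}, every disc bounded by $\gamma$ has $h(\tau)$-area at least $T-C$. Its $h(0)$-area is no smaller, and $T-C\geq T/2$ if $C_1$ is large.
\end{proof}

\section{Volume non-collapsing}

We first record the inequality that gives the optimal exponent.

\begin{lma}\label{lma:LK}
Let $h(t)$, $t\in[0,T]$, be a Ricci flow with non-negative curvature operator on a closed manifold $N^{2m}$. Then $\Vol_0(N)\geq c\,\chi(N)\,T^m$.
\end{lma}
\begin{proof}
At each point write $\Rm=\sum_a\varphi_a\otimes\varphi_a$ with two-forms $\varphi_a$. For a one-form $\xi$, set
\[
L_j=\sum_{a_1,\dots,a_j}|\varphi_{a_1}\wedge\dots\wedge\varphi_{a_j}|^2,\qquad
\mathcal E_j(\xi,\xi)=\sum_{a_1,\dots,a_j}|\xi\wedge\varphi_{a_1}\wedge\dots\wedge\varphi_{a_j}|^2 .
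\]
Up to a common positive factor, these are the $j$-th Lipschitz--Killing curvature and the $j$-th Lovelock tensor. Put $A_j(t)=\int_NL_j\geq0$. Then $A_0$ is the volume, and $A_m=c\,\chi(N)$ by the Chern--Gauss--Bonnet theorem. The first variation formula \cite{Labbi} reads
\[
A_j'=\frac12\int_N\langle\partial_th,\mathcal E_j\rangle=-\int_N\langle\Ric,\mathcal E_j\rangle .
\]
We have $\Ric=\sum_{a,i}\iota_{e_i}\varphi_a\otimes\iota_{e_i}\varphi_a$ and $\varphi_a=\frac12\sum_ie^i\wedge\iota_{e_i}\varphi_a$. By Cauchy--Schwarz, $L_{j+1}\leq\frac m2\langle\Ric,\mathcal E_j\rangle$. Hence $A_j'\leq-\frac2mA_{j+1}$. Descending induction on $j$ gives $A_j(t)\geq c\,(T-t)^{m-j}A_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lma:cover}, we may assume that $M$ is simply connected and non-compact. Put $\Lambda_1=1+\Lambda$, and take an arbitrarily large $R$ with $k(x_0,R)\leq\Lambda_1$. Let $(N,h)$ be given by Proposition~\ref{prop:double}. Then
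\[
\int_N\scal\dv_h\leq W:=C\Lambda_1R^{-2}V(R),\qquad\Vol_h(x_0,R/100)\geq cV(R),
\]
where the second bound uses volume comparison for $g$. Let $T=c_1R^2/\Lambda_1$, with $c_1(n)$ small. By Lemma~\ref{lma:life}, the flow from $h$ exists on $[0,T]$, and the function
\[
f=1-\frac{d\mathrm{vol}_{h(T)}}{d\mathrm{vol}_h}\geq0\qquad\text{satisfies}\qquad\int_Nf\dv_h\leq Cc_1V(R).
\]
Since $\Ric(h)\geq0$, the weak $(1,1)$ inequality for the maximal function holds with a dimensional constant. So the set where the maximal function of $f$ exceeds $\eta/\omega_n$ has volume at most $Cc_1V(R)$. Fix $c_1$ so small that this set cannot cover $B_h(x_0,R/100)$. We obtain a point $x$ in this ball with
\begin{equation}\label{eq:good}
\int_{B_h(x,r)}f\dv_h\leq\eta r^n\quad\text{for all }r>0.
\end{equation}
As $N$ is compact, there is $\rho>0$ with $\Vol_h(x,\rho)=\frac12\omega_n\rho^n$.

\begin{claim}\label{claim:rho}
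There is a small $c_2(n)>0$ such that $\rho\geq c_2R/\Lambda_1$ when $R$ is large.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:rho}]
Suppose $\rho<c_2R/\Lambda_1$. For small $c_2$ we have $T\geq C_1\rho^2$ and $B_h(x,C_1\rho)\subset B(R/20)$. By \eqref{eq:good}, Proposition~\ref{prop:key} applies. It gives a loop in $B(R/20)$, of $g$-length at most $2C_1\rho$, whose filling area in $(N,h)$ is at least $T/2$. By Lemma~\ref{lma:fill}, this loop bounds a disc in $B(R/10)\subset N$ of $h$-area at most $R(C_1\rho+1)$. Therefore
\[
\frac{c_1R^2}{2\Lambda_1}\leq\frac{C_1c_2R^2}{\Lambda_1}+R .
\]
This is false if $c_2\leq c_1/(4C_1)$ and $R$ is large.
\end{proof}

Put $r=c_2R/\Lambda_1$. Volume comparison for $h$ gives $\Vol_h(x,r)\geq\frac12\omega_nr^n$, and hence $\Vol_g(x,2r)\geq cr^n$. Since $M$ is non-compact, the Calabi--Yau linear growth estimate \cite[Chapter I, \S4]{SY} yields
\[
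V(R)\geq\Vol_g(x,R/2)\geq c\,\frac Rr\,\Vol_g(x,2r)\geq c\,\Lambda_1^{1-n}R^n .
\]
Letting $R\to+\infty$ proves the first estimate. In particular, $M$ is diffeomorphic to $\R^n$.

Now suppose that the curvature operator is non-negative, and apply Proposition~\ref{prop:double} with that cone. If $n$ is even, then $\chi(N)=2$, and Lemma~\ref{lma:LK} gives
\[
3V(R)\geq\Vol_h(N)\geq cT^{n/2}=c\,\Lambda_1^{-n/2}R^n .
\]
If $n$ is odd, apply the even case to $M\times M$. Volume comparison gives $\Lambda(g\oplus g)\leq C\Lambda(g)$ and $\AVR(g\oplus g)\leq C\,\AVR(g)^2$, so the same estimate follows.
\end{proof}

\section{Non-negative sectional curvature and the gap theorem}

\subsection{Counting geodesics}

For $v\in T_pM$, let $\gamma_v(s)=\exp_p(sv)$, $s\in[0,1]$. Let $\mathrm{ind}(v)$ be its Morse index, and set
\[
\mathcal J(v)=|\det d(\exp_p)_v|,\qquad\theta(v)=\int_0^1s(1-s)\Ric(\dot\gamma_v,\dot\gamma_v)\,ds .
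\]
The point of the next lemma is that its bounds are linear in the curvature, even beyond the first conjugate point.

\begin{lma}\label{lma:jac}
If $\sec\geq0$, then for every $v$,
\[
\mathbf 1_{\{\mathrm{ind}(v)=0\}}\,\mathcal J(v)\geq1-\theta(v),\qquad\mathbf 1_{\{\mathrm{ind}(v)=1\}}\,\mathcal J(v)\leq\theta(v).
\]
\end{lma}
\begin{proof}
In a parallel frame, let $Q(s)\geq0$ be the Jacobi operator along $\gamma_v$. Let $J''+QJ=0$ with $J(0)=0$ and $J'(0)=\mathrm{Id}$, so that $\mathcal J(v)=|\det J(1)|$. Let $G$ be the inverse of $-d^2/ds^2$ on $L^2([0,1],\R^n)$ with Dirichlet conditions. The operator $G^{1/2}QG^{1/2}$ is non-negative and of trace class. Its eigenvalues $\mu_1\geq\mu_2\geq\dots\geq0$ have sum $\theta(v)$. Substituting $X=G^{1/2}Y$ in the index form shows that $\mathrm{ind}(v)=\#\{i:\mu_i>1\}$.

The Gelfand--Yaglom formula \cite{GY} states that
\begin{equation}\label{eq:GY}
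\det J(1)=\det(1-GQ)=\prod_i(1-\mu_i).
\end{equation}
To check it, put $(UX)(s)=\int_0^s(s-u)X(u)\,du$, so that
\[
(GX)(s)=s\int_0^1(1-u)X(u)\,du-(UX)(s).
\]
The trace class Volterra operator $UQ$ has $\det(1+UQ)=1$, and $(1+UQ)J=s\,\mathrm{Id}$. The operator $1-GQ$ differs from $1+UQ$ by a term of rank at most $n$. Therefore
\[
\det(1-GQ)=\det\Big(\mathrm{Id}-\int_0^1(1-u)QJ\,du\Big)=\det J(1).
\]

If $\mathrm{ind}(v)=0$, then all $\mu_i\in[0,1]$, and \eqref{eq:GY} gives $\mathcal J\geq1-\sum\mu_i$. If $\mathrm{ind}(v)\geq1$, then $1-\theta<0$. This proves the first inequality. If $\mathrm{ind}(v)=1$, then $\mathcal J=(\mu_1-1)\prod_{i\geq2}(1-\mu_i)\leq\theta$.
\end{proof}

Let $N_i(p,q;L)$ be the number of geodesics from $p$ to $q$ with index $i$ and length less than $L$.

\begin{lma}\label{lma:Morse}
Let $R$ be large, $p\in B(R)$, and let $q$ be a regular value of $\exp_p$. Then
\[
N_0(p,q;3R)\leq\mathbf 1_{B_g(p,3R)}(q)+N_1(p,q;50R).
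\]
\end{lma}
\begin{proof}
We may assume $q\in B_g(p,3R)$, since otherwise the left side vanishes. Two geodesics from $p$ to $q$ of length less than $3R$ form a loop in $B(4R)$ of length less than $6R$. By Lemma~\ref{lma:fill}(i), this loop contracts through loops of length at most $42R$. So the two geodesics are homotopic, with fixed endpoints, through paths of length at most $45R$.

Choose $L\in(46R,50R)$ so that $L^2$ is a regular value of the energy on paths from $p$ to $q$. All geodesics of length less than $3R$ then lie in one component of the sublevel set of energy at most $L^2$. This component has the homotopy type of a finite connected complex with one $i$-cell for each of its geodesics of index $i$ \cite[\S16]{Milnor}. In such a complex, the number of vertices exceeds the number of edges by at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
By Lemma~\ref{lma:cover}, we may assume that $\Lambda<+\infty$ and that $M$ is simply connected and non-compact. Integrate Lemma~\ref{lma:Morse} in $q$. By Sard's theorem, the area formula and Lemma~\ref{lma:jac}, every $p\in B(R)$ satisfies
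\begin{equation}\label{eq:volp}
\Vol_g(p,3R)\geq\omega_n(3R)^n-2\int_{\{v\in T_pM:\,|v|<50R\}}\theta(v)\,dv .
\end{equation}
The geodesics involved stay in $B(51R)$. The geodesic flow preserves $|v|$ and the Liouville measure, and $\Ric\geq0$. Hence
\[
\int_{B(R)}\int_{|v|<50R}\theta\leq\frac16\int_{B(51R)}\int_{|v|<50R}\Ric(v,v)=\frac{\omega_n(50R)^{n+2}}{6(n+2)}\int_{B(51R)}\scal .
\]
Average \eqref{eq:volp} over $B(R)$ and use $V(51R)\leq51^nV(R)$. We find $p\in B(R)$ with
\[
\Vol_g(p,3R)\geq\omega_n(3R)^n-\kappa R^n,\qquad\kappa:=C\,k(x_0,51R).
\]

It remains to move the centre from $p$ to $x_0$. Let $D\subset T_pM$ be the set of $v$ for which $\gamma_v$ is minimizing. Then $0\leq\mathbf 1_D\mathcal J\leq1$, and the last estimate says that
\[
\int_{|v|<3R}(1-\mathbf 1_D\mathcal J)\,dv\leq\kappa R^n .
\]
Choose $w\in D$ with $\exp_pw=x_0$, so that $|w|<R$. Toponogov's theorem gives $d(\exp_pv)\leq|v-w|$ for $v\in D$. Since $\exp_p$ is injective on $D$ up to a null set,
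\[
V(2R)\geq\int_{|v-w|<2R}\mathbf 1_D\mathcal J\,dv\geq\omega_n(2R)^n-\kappa R^n .
\]
Let $R\to+\infty$ along a sequence with $k(x_0,51R)\to\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Theorem~\ref{thm:sec} gives $\AVR(\tilde g)=1$. By the rigidity case of Bishop--Gromov comparison, $(\tilde M,\tilde g)$ is Euclidean space.
\end{proof}

\subsection{A collapsed example}

The construction is a deformation in the sense of Cheeger \cite{Cheeger}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $g_0$ be the metric on $\R^n$ induced by the graph of $\sqrt{1+|x|^2}$ in Euclidean space. It is rotationally symmetric and bi-Lipschitz to the flat metric, and $0<\sec(g_0)\leq C(1+|x|^2)^{-1}$. Write $x=(z,y)\in\mathbb C^2\times\R^{n-4}$. The group $\R$ acts freely, properly and isometrically on $(\R^n\times\R,g_0+ds^2)$ by
\[
t\cdot(z,y,s)=(e^{it}z,y,s+t).
\]
Let $g$ be the quotient metric, which is complete. We identify the quotient with $\R^n$ through the slice $s=0$.

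The generating Killing field $X$ satisfies $|X|^2=1+|z|^2$ and $|\nabla X|\leq C$. For an orthonormal horizontal pair $e_1,e_2$, O'Neill's formula gives
\[
\sec_g(e_1,e_2)=\sec_{g_0+ds^2}(e_1,e_2)+3\,\frac{\langle\nabla_{e_1}X,e_2\rangle^2}{|X|^2}.
\]
No horizontal plane contains $\partial_s$, because $\langle X,\partial_s\rangle=1$. The first term is therefore positive, and $0<\sec(g)\leq C(1+|z|^2)^{-1}$.

The orbit of the origin is $\{0\}\times\R$, so $g$ and $g_0$ have the same balls centred at $0$. Also $d\mathrm{vol}_g=(1+|z|^2)^{-1/2}\,d\mathrm{vol}_{g_0}$. As $z$ ranges over $\R^4$, for $r\geq1$ we obtain
\[
cr^{n-1}\leq\Vol_g(0,r)\leq Cr^{n-1},\qquad\int_{B_g(0,r)}\scal\leq C\int_{|x|\leq r}\frac{dx}{(1+|z|^2)^{3/2}}\leq Cr^{n-3}.
\]
Hence $k(0,r)$ is bounded.
\end{proof}

\end{document}
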